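\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,colonequals}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\dcat}[1]{\cat{D}(#1)}
\newcommand{\dbcat}[1]{\cat{D}^{\mathsf b}(#1)}
\newcommand{\perf}[1]{\cat{Perf}\,#1}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{thick}

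\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[subsection]{}
\numberwithin{equation}{subsection}

\title[Frobenius generators via Koszul complexes]{A short proof that high Frobenius\\ pushforwards are generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note is about a theorem of Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz. On a noetherian $F$-finite scheme $X$ of prime characteristic $p$, it produces generators of the bounded derived category as $e$th Frobenius pushforwards, once $p^e$ exceeds the codepth of $X$. We give a short proof, with the same hypotheses and the same bound. The bar resolution and the Koszul complex of a polynomial ring replace the homotopy theory of simplicial rings, and a noetherian induction replaces the local-to-global principle.
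\end{abstract}

\maketitle

\section*{Introduction}

This note is about explicit generators for $\dbcat{\coh X}$, the bounded derived category of a noetherian scheme $X$ of prime characteristic. For an object $G$ of a triangulated category, let $\thick(G)$ be the smallest triangulated subcategory that contains $G$ and is closed under retracts. Let $\thick^n(G)$ consist of the objects obtained from $G$ by finite sums, shifts, retracts, and at most $n-1$ cones. Following Bondal and Van den Bergh~\cite{BVdB}, one calls $G$ a \emph{generator} if $\thick(G)$ is the whole category, and a \emph{strong generator} if some $\thick^n(G)$ is.

The category $\perf X$ of perfect complexes always has a generator~\cite{BVdB}. For $\dbcat{\coh X}$ there are general existence theorems, such as those of Rouquier~\cite{Rouquier} and Aoki~\cite{Aoki}. Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz~\cite{BILMP} discovered that a generator can be written down when $X$ is \emph{$F$-finite}, meaning that its Frobenius map $F$ is finite. Their main theorem, stated next, involves the number
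\[
\codepth X\colonequals \sup\{\edim \mco_x-\depth \mco_x\mid x\in X\}\,.
\]

\begin{introthm}[\cite{BILMP}]
\label{ith:main}
Suppose $X$ is a noetherian $F$-finite scheme of prime characteristic $p$, and $e$ is a natural number with $p^e>\codepth X$. If $E$ generates $\perf X$ and $G\in\dbcat{\coh X}$ has support $X$, then $F^e_*(E\lotimes_XG)$ generates $\dbcat{\coh X}$. If $X$ is also separated, this generator is strong.
\end{introthm}

The proof in \cite{BILMP} has a local part and a global part. The local part shows that $F^e_*$ turns the Koszul complex $K$ of a local ring into a sum of shifts of the residue field. It uses Cohen presentations, free resolutions of simplicial algebras, Quillen's connectivity theorem~\cite{Quillen}, Postnikov truncations, and the comparison of simplicial and differential graded modules. The global part applies Stevenson's local-to-global principle~\cite{Stevenson} to an action on the homotopy category of injective sheaves.

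De Stefani, Jeffries, KC, and N\'u\~nez-Betancourt~\cite{DJKN} give a simpler argument when $X$ is affine and $E=G=\mco_X$. It requires $p^e$ to exceed a different invariant, the spread of Avramov, Iyengar, and Miller~\cite{AIM}, which they show to be bounded by means of normal flatness. That argument does not yield the codepth bound, and it quotes the local-to-global principle from \cite{BILMP}. Frobenius generation on algebraic stacks is studied by Lank and Peng~\cite{LP}.

We prove Theorem~\ref{ith:main} in full, with a simpler argument for each part. For a local ring $(R,\fm,k)$ and $q=p^e$, the point is that the map $\fm\to F^e_*K$ given by $a\mapsto a^q$ is zero in the derived category. In Section~\ref{se:local} we factor it through the pushforward of an explicit chain map $T\to K$, where $T$ has no homology in degrees below $q$. Since $K$ has homology only in degrees below $q$, the map vanishes. For the global part, we extend Koszul complexes to perfect complexes supported on the closure of a point. A noetherian induction inside $\dbcat{\coh X}$ then finishes the proof; see Sections~\ref{se:generators} and~\ref{se:schemes}.

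The idea of comparing the connectivity of a $q$th power with the top degree of Koszul homology is from \cite{BILMP}; the contribution here is the complex $T$, which makes the comparison elementary. Lemma~\ref{le:koszul}, which controls its homology, is an underived form of the d\'ecalage formula of Quillen and Illusie~\cite[Chapter~I, \S4.3]{Illusie}. The induction is of a familiar kind; compare Elagin, Lunts, and Schn\"urer~\cite[Section~4]{ELS}, and Dey and Lank~\cite{DL}.

No result of \cite{BILMP} is used. Beyond textbook material, the proof of generation needs two standard facts about restriction to open subschemes, recalled in \ref{ch:facts}(3) and \ref{ch:TT}. The last sentence of Theorem~\ref{ith:main} is deduced from theorems of Kunz and Aoki, exactly as in \cite{BILMP}.

\section{Generators for derived categories}
\label{se:generators}

In this section $X$ is any noetherian scheme. We give a criterion for a thick subcategory of $\dbcat{\coh X}$ to be the whole category.

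\begin{chunk}
We identify $\dbcat{\coh X}$ with the full subcategory of $\dcat X$, the derived category of $\mco_X$-modules, consisting of complexes with bounded coherent cohomology. Suspension is denoted $\shift$. The local ring at $x\in X$ is $\mco_x$, and its residue field is $k(x)$. The \emph{support} of $C\in\dbcat{\coh X}$ is the closed set $\supp C\colonequals\{x\mid \hh(C_x)\ne0\}$.
\end{chunk}

\begin{proposition}
\label{pr:criterion}
Let $\cat S$ be a thick subcategory of $\dbcat{\coh X}$. Suppose that for each $x\in X$ there is a complex $C$ in $\cat S$ such that $\supp C\subseteq\overline{\{x\}}$ and $k(x)$ is a retract of $C_x$ in $\dcat{\mco_x}$. Then $\cat S=\dbcat{\coh X}$.
\end{proposition}

The proof is given after recalling the facts it uses.

\begin{chunk}
\label{ch:facts}
The following statements hold on any noetherian scheme.
\begin{enumerate}[\quad\rm(1)]
\item
Each coherent sheaf has a finite filtration whose subquotients are nonzero ideal sheaves on integral closed subschemes; see \cite[Tag~01YF]{Stacks}.
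\item
For $M,N$ in $\dbcat{\coh X}$ and $x\in X$, passing to stalks gives a bijection
\[
\varinjlim_{U\ni x}\Hom_{\dcat U}(M|_U,N|_U)\xrightarrow{\ \cong\ }\Hom_{\dcat{\mco_x}}(M_x,N_x)\,.
\]
To see this, resolve $M$ by finite free modules on an affine neighborhood of $x$.
\item
For $W\subseteq X$ open, restriction identifies $\dbcat{\coh W}$ with the Verdier quotient of $\dbcat{\coh X}$ by the complexes supported in $X\setminus W$; see \cite[Section~4]{ELS}.
\end{enumerate}
\end{chunk}

\begin{proof}[Proof of Proposition~\ref{pr:criterion}]
We show that for each closed subset $Z$, all complexes supported in $Z$ lie in $\cat S$. By noetherian induction we may assume this for the proper closed subsets of $Z$. A bounded complex is finitely built from its cohomology sheaves. So by \ref{ch:facts}(1) it suffices to treat the case where $Z=\overline{\{x\}}$ and the complex is a coherent sheaf $N$ with support $Z$ and $N_x\cong k(x)$.

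Choose $C$ for the point $x$ as in the hypothesis, so that $N_x$ is a retract of $C_x$. By \ref{ch:facts}(2), there is an open neighborhood $U$ of $x$ such that $N|_U$ is a retract of $C|_U$. Set $W\colonequals U\cup(X\setminus Z)$ and let $j\colon U\to W$ be the inclusion. For any complex $L$ supported in $Z$, the natural map $L|_W\to \mathbf{R}j_*(L|_U)$ is an isomorphism: it is one on $U$, and both sides vanish on $X\setminus Z$. Hence $N|_W$ is a retract of $C|_W$.

The set $X\setminus W=Z\setminus U$ is a proper closed subset of $Z$, so the complexes supported in it lie in $\cat S$. By \ref{ch:facts}(3), the quotient functor $\dbcat{\coh X}\to\dbcat{\coh X}/\cat S$ factors through restriction to $W$. In this quotient $N$ is therefore a retract of $C$, which is zero. As $\cat S$ is thick, $N$ lies in $\cat S$.
\end{proof}

\section{Local rings}
\label{se:local}

In this section $(R,\fm,k)$ is a noetherian local ring of prime characteristic $p$. We fix $q=p^e$ and write $F^e_*$ for restriction of scalars along the map $r\mapsto r^q$. Let $\partial\colon V\to\fm$ be a surjection from a free module of rank $\edim R$, and let $K=\Lambda V$ be the associated Koszul complex, graded homologically. Each element of $\fm$ acts null-homotopically on $K$, and
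\[
\hh_i(K)=0\quad\text{for}\quad i>\codepth R\colonequals\edim R-\depth R\,;
\]
see \cite[Proposition~1.6.5 and Theorem~1.6.17]{BH}. The statement below is the local theorem of \cite{BILMP}. A version with the spread in place of the codepth is \cite[Theorem~6.2.2]{AIM}.

\begin{theorem}
\label{th:local}
Suppose $q>\codepth R$. For each $R$-complex $M$, the complex $F^e_*(K\otimes_RM)$ is isomorphic in $\dcat R$ to a direct sum of shifts of $k$. The sum is nonzero when $M$ is a nonzero object of $\dbcat{\rmod R}$.
\end{theorem}

The proof combines two classical constructions, which we recall first. All exterior and symmetric powers are the ordinary, underived, ones over $R$.

\begin{chunk}
Given an $R$-linear map $f\colon A\to B$ and an integer $w\ge0$, let $\Kos^w(f)$ be the complex with $\Lambda^iA\otimes_R\Sym^{w-i}B$ in degree $i$, for $0\le i\le w$, and differential
\[
a_1\wedge\dots\wedge a_i\otimes s\longmapsto\sum_{j=1}^i(-1)^{j-1}a_1\wedge\dots\wedge\widehat{a_j}\wedge\dots\wedge a_i\otimes f(a_j)s\,.
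\]
This construction is functorial with respect to commutative squares.
\end{chunk}

\begin{lemma}
\label{le:koszul}
If $B$ is free and $f$ is surjective with kernel $\Omega$, then the natural map $\shift^w\Lambda^w\Omega\to\Kos^w(f)$ is a homotopy equivalence. In particular, $\Kos^w(f)$ has no homology in degrees below $w$.
\end{lemma}

\begin{proof}
A splitting $A\cong\Omega\oplus B$ gives $\Lambda A\cong\Lambda\Omega\otimes_R\Lambda B$, and so an isomorphism of complexes
\[
\Kos^w(f)\cong\bigoplus_{i=0}^w(\shift^i\Lambda^i\Omega)\otimes_R\Kos^{w-i}(\id_B)\,.
\]
The sum $\bigoplus_{n\ge 0}\Kos^n(\id_B)$ is the Koszul complex on the variables of the polynomial ring $\Sym B$, so its homology is $\Kos^0(\id_B)=R$. (When $B$ has infinite rank, take the direct limit over finite sets of variables.) Thus for $n\ge1$ the complex $\Kos^n(\id_B)$ is a bounded exact complex of free modules, and hence contractible. It follows that the summands with $i<w$ are contractible.
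\end{proof}

\begin{chunk}
\label{ch:bar}
The \emph{bar resolution} of $\fm$ has terms
\[
B_n\colonequals \underbrace{R\otimes_{\mathbb F_p}\cdots\otimes_{\mathbb F_p}R}_{n+1}\otimes_{\mathbb F_p}\fm\qquad\text{for } n\ge0\,,
\]
with $R$ acting on the leftmost factor. These modules are free because $\mathbb F_p$ is a field. Number the factors starting from $0$. For $n\ge1$ and $0\le j\le n$, let $d_j\colon B_n\to B_{n-1}$ multiply the factors $j$ and $j+1$. For each $n$, let $\varepsilon\colon B_n\to\fm$ multiply all the factors. These maps are $R$-linear and satisfy
\begin{equation}
\label{eq:faces}
\varepsilon d_j=\varepsilon\qquad\text{and}\qquad d_id_j=d_{j-1}d_i\quad\text{for } i<j\,.
\end{equation}
By the second identity, the maps $\sum_j(-1)^jd_j$ make $B$ a complex. The augmentation $\varepsilon\colon B_0\to\fm$ defines a quasi-isomorphism $B\to\fm$, since $b\mapsto1\otimes b$ is an $\mathbb F_p$-linear contraction of the augmented complex.
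\end{chunk}

Here is the main step. Let $\eta\colon R\to F^e_*K$ be the map of $R$-complexes that sends $r$ to $r^q\in K_0$.

\begin{proposition}
\label{pr:vanishing}
If $q>\codepth R$, then $\eta|_{\fm}\colon\fm\to F^e_*K$ is zero in $\dcat R$.
\end{proposition}

\begin{proof}
We construct an $R$-complex $T$ with $\hh_i(T)=0$ for $i<q$, a chain map $\beta\colon T\to K$, and a commutative square of $R$-complexes
\[
\begin{tikzcd}
B \ar[r,"\alpha"] \ar[d,"\simeq" swap] & F^e_*T \ar[d,"F^e_*\beta"]\\
\fm \ar[r,"\eta|_{\fm}"] & F^e_*K\,.
\end{tikzcd}
\]
This suffices. Indeed, $T$ has a free resolution concentrated in degrees $\ge q$, while $K$ is quasi-isomorphic to a complex concentrated in degrees $<q$. So $\beta$ is zero in $\dcat R$, and hence so are $F^e_*\beta$ and $\eta|_\fm$.

\smallskip
\emph{The complex $T$.} For $n\ge0$ set
\[
A_n\colonequals\{(v,b)\in V\oplus B_n\mid \partial(v)=\varepsilon(b)\}\,.
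\]
The projection $f_n\colon A_n\to B_n$ is surjective, because $\partial\colon V\to\fm$ is. By Lemma~\ref{le:koszul}, the complex $T^{(n)}\colonequals\Kos^q(f_n)$ has no homology in degrees below $q$.

The map $d_j$ on $B_n$ and the map $(v,b)\mapsto(v,d_jb)$ on $A_n$ induce a chain map $T^{(n)}\to T^{(n-1)}$, which we also call $d_j$. By functoriality these chain maps satisfy the second identity in \eqref{eq:faces}. Their alternating sums therefore define a first quadrant double complex
\[
T^{(0)}\xleftarrow{\ d_0-d_1\ }T^{(1)}\xleftarrow{\ d_0-d_1+d_2\ }T^{(2)}\longleftarrow\cdots\,.
\]
Let $T$ be its total complex, with the differential of the column $T^{(n)}$ multiplied by $(-1)^n$. Filtering by columns shows that $\hh_i(T)=0$ for $i<q$.

\smallskip
\emph{The map $\beta$.} Define $\beta_n\colon T^{(n)}\to K$ by
\[
(v_1,b_1)\wedge\dots\wedge(v_i,b_i)\otimes c_1\cdots c_{q-i}\longmapsto\varepsilon(c_1)\cdots\varepsilon(c_{q-i})\,v_1\wedge\dots\wedge v_i\,.
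\]
This is a chain map because $\partial(v_j)=\varepsilon(b_j)$. The first identity in \eqref{eq:faces} gives $\beta_0d_0=\beta_1=\beta_0d_1$. Hence the map $\beta\colon T\to K$ that equals $\beta_0$ on $T^{(0)}$ and is zero on the other columns is a chain map.

\smallskip
\emph{The map $\alpha$.} For $b\in B_n$ set
\[
\alpha(b)\colonequals b^q\in\Sym^qB_n=T^{(n)}_0\,.
\]
The ring $\Sym B_n$ is commutative of characteristic $p$, so $\alpha$ is additive and satisfies $\alpha(rb)=r^q\alpha(b)$. It commutes with each $d_j$ and so, being additive, with their alternating sum. Since the differential of the column $T^{(n)}$ vanishes on $T^{(n)}_0$, we get a map of $R$-complexes $\alpha\colon B\to F^e_*T$.

Both paths around the square send $b\in B_0$ to $\varepsilon(b)^q$, and both vanish on $B_n$ for $n\ge1$. So the square commutes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
By Proposition~\ref{pr:vanishing} and the triangle $\fm\to R\to k\to\shift\fm$, the map $\eta$ factors in $\dcat R$ through a morphism $\sigma\colon k\to F^e_*K$. In homology, $\sigma$ sends $1$ to the class of $1\in K_0$.

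Set $N\colonequals K\otimes_RM$. A cycle $z\in N_i$ defines a chain map $\mu_z\colon\shift^iK\to N$, given by $a\mapsto(-1)^{i|a|}az$. In homology, the composite
\[
\shift^ik\xrightarrow{\ \shift^i\sigma\ }\shift^iF^e_*K\xrightarrow{\ F^e_*\mu_z\ }F^e_*N
\]
sends $1$ to the class of $z$. As $\fm$ annihilates $\hh(N)$, it also annihilates $\hh(F^e_*N)$. Choose homogeneous cycles whose classes form a $k$-basis of $\hh(F^e_*N)$. The corresponding morphisms define a morphism from a direct sum of shifts of $k$ to $F^e_*N$. It is bijective in homology, and so an isomorphism.

Finally, suppose $M\in\dbcat{\rmod R}$ is nonzero, and let $i$ be least with $\hh_i(M)\ne0$. Then $\hh_i(N)\cong k\otimes_R\hh_i(M)$, which is nonzero by Nakayama's lemma.
\end{proof}

\section{Schemes}
\label{se:schemes}

In this section we prove Theorem~\ref{ith:main}. The complexes required by Proposition~\ref{pr:criterion} come from extending Koszul complexes to $X$.

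\begin{chunk}
\label{ch:TT}
Let $X$ be a noetherian scheme, $U$ an open subset, and $Z$ a closed subset. If $L$ is a perfect complex on $U$ supported in $U\cap Z$, then $L\oplus\shift L$ is isomorphic to the restriction of a perfect complex on $X$ supported in $Z$. This is the extension theorem of Thomason and Trobaugh~\cite[Proposition~5.2.2]{TT}, applied to a complex whose class in the Grothendieck group with supports is zero.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{ith:main}, generation]
Set $\cat S\colonequals\thick(F^e_*(E\lotimes_XG))$. As $F$ is finite, the assignment $P\mapsto F^e_*(P\lotimes_XG)$ is an exact functor $\perf X\to\dbcat{\coh X}$. It sends the generator $E$ into $\cat S$, so it sends every perfect complex into $\cat S$.

Fix $x\in X$, and let $K$ be the Koszul complex of the local ring $\mco_x$. Choose an affine neighborhood $U=\spec A$ of $x$, and let $\fp$ be the prime corresponding to $x$. Pick elements of $\fp$ that minimally generate $\fp A_\fp$; after shrinking $U$ they generate $\fp$. The Koszul complex on these elements is supported in $U\cap\overline{\{x\}}$. By \ref{ch:TT} there is thus a perfect complex $P$ on $X$ with
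\[
\supp P\subseteq\overline{\{x\}}\qquad\text{and}\qquad P_x\cong K\oplus\shift K\,.
\]
The complex $C\colonequals F^e_*(P\lotimes_XG)$ lies in $\cat S$. Since $F$ is the identity on the underlying space of $X$, one has
\[
\supp C\subseteq\overline{\{x\}}\qquad\text{and}\qquad C_x\cong F^e_*\bigl(K\otimes_{\mco_x}(G_x\oplus\shift G_x)\bigr)\,.
\]
By hypothesis $G_x$ is nonzero and $p^e>\codepth\mco_x$, so Theorem~\ref{th:local} shows that $C_x$ is a nonzero sum of shifts of $k(x)$. A shift of $C$ therefore satisfies the condition in Proposition~\ref{pr:criterion}. As $x$ was arbitrary, $\cat S=\dbcat{\coh X}$.
\end{proof}

\subsection*{Strong generation}
Kunz~\cite[Proposition~1.1 and Theorem~2.5]{Kunz} proved that noetherian $F$-finite rings have finite Krull dimension and are excellent. Aoki~\cite{Aoki} proved that $\dbcat{\coh X}$ has some strong generator whenever $X$ is noetherian, separated, quasi-excellent, and of finite Krull dimension.

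\begin{proof}[Proof of Theorem~\ref{ith:main}, strong generation]
When $X$ is separated, these results give an object $H$ and an integer $a$ with $\thick^a(H)=\dbcat{\coh X}$. By the part already proved, $H$ lies in $\thick^b(F^e_*(E\lotimes_XG))$ for some $b$. Hence
\[
\thick^{ab}(F^e_*(E\lotimes_XG))=\dbcat{\coh X}\,.\qedhere
\]
\end{proof}

We close with a by-product of having an explicit formula for $\beta$.

\begin{chunk}
In the notation of Section~\ref{se:local}, suppose that $q=\codepth R$. Now $T$ has homology in degrees $\ge q$ and $K$ has homology in degrees $\le q$, so $\beta$ is zero in $\dcat R$ precisely when $\hh_q(\beta)=0$. The map $\hh_q(T^{(0)})\to\hh_q(T)$ is surjective, and Lemma~\ref{le:koszul} identifies its source with $\Lambda^q\Omega$, where $\Omega=\Ker(V\to\fm)$. The formula for $\beta_0$ then shows that the image of $\hh_q(\beta)$ is the power $\hh_1(K)^q$ in the algebra $\hh(K)$.

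Thus Theorem~\ref{th:local} also holds when $q=\codepth R$ and $\hh_1(K)^q=0$. Consequently Theorem~\ref{ith:main} holds for $p^e=\codepth X$, provided that $\hh_1(K)^{p^e}=0$ at each point of codepth $p^e$.

For instance, take the ring $R=\mathbb F_2[x,y]/(x^4,x^2y^2,y^4)$ discussed at the end of \cite{BILMP}, which has codepth two. Let $u,v$ be a basis of $V$ with $\partial u=x$ and $\partial v=y$. The classes of $x^3u$, $xy^2u$, and $y^3v$ span $\hh_1(K)$, and the product of any two of these cycles is zero. This recovers the observation made there that $F_*R$ generates $\dbcat{\rmod R}$.
\end{chunk}

\end{document}
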